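\documentclass[twoside,10pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage[center]{titlesec}
\usepackage[margin=3.2cm]{geometry}
\titleformat{\section}{\centering\normalsize}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection.}{0.5em}{}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Proof}{\noindent\textbf{Proof}\hspace{0.3cm}}
\newcommand{\End}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\begin{center}\bf\large
A HOPF--RINOW THEOREM FOR CONTACT TONELLI\\ HAMILTONIAN SYSTEMS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\sc Abstract.} We prove that the implicit variational principle of Wang and Yan holds for every contact Tonelli Hamiltonian $H(x,u,p,t)$ with complete flow over a closed manifold. No growth, Lipschitz or monotonicity condition in $u$ is needed. More precisely, the principle holds in both time directions if and only if no action minimizing orbit blows up in finite time. Over an arbitrary manifold, a complete system satisfies the principle if and only if its action is bounded from below between any given endpoints.
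\end{quote}

\tableofcontents

\section{\sc Introduction and main results}

Let $M$ be a connected manifold without boundary, and endow $T^*M\times\R$ with the contact form $du-pdx$. A $C^2$ function $H(x,u,p,t)$ on $T^*M\times\R\times\R$ generates the contact Hamiltonian system
\begin{equation}\label{CH}
\begin{cases}
\dot x=H_p,\\
\dot p=-H_x-H_u\,p,\\
\dot u=\langle p,H_p\rangle-H.
\end{cases}
\end{equation}
A solution $z=(X,U,P)$ of (\ref{CH}) is called an \emph{orbit}. If $H$ does not depend on $u$, the first two equations are Hamilton's equations. For these, Mather's theory \cite{M} starts from the fact that, on a closed manifold, any two points are joined by an action minimizing orbit under the following three conditions.
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Positive Definiteness}: $H_{pp}$ is positive definite everywhere.
\item[\textbf{(H2)}] \textbf{Superlinearity}: $H(x,u,\cdot,t)$ is superlinear for each $(x,u,t)$.
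\item[\textbf{(H3)}] \textbf{Completeness}: every orbit extends to all times.
\end{itemize}
We assume (H1) and (H2) throughout. The Lagrangian is
\[L(x,u,v,t):=\sup_p\{\langle p,v\rangle-H(x,u,p,t)\}.\]

Wang and Yan \cite{WY} found the contact version of this fact, in which the action function is defined implicitly. We formulate it as a property of $H$.
\begin{itemize}
\item[\textbf{(VP)}] \textbf{Variational Principle}: for all $x_0\in M$, $u_0\in\R$ and $t_0<T$, there is a continuous function $h:M\times(t_0,T]\to\R$ such that
\begin{equation}\label{imp}
h(x,t)=u_0+\inf_{\substack{\gm(t_0)=x_0\\ \gm(t)=x}}\int_{t_0}^tL\big(\gm(\tau),h(\gm(\tau),\tau),\dot\gm(\tau),\tau\big)d\tau,
\end{equation}
and for each $(x,t)$ there is an orbit on $[t_0,t]$ with $X(t_0)=x_0$, $U(t_0)=u_0$, $X(t)=x$ and $U(\tau)=h(X(\tau),\tau)$ for $\tau>t_0$.
\end{itemize}
The infimum is over continuous, piecewise $C^1$ curves for which the integrand is integrable. Since $\dot U=L$ along orbits, $X$ attains it.

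The main theorem of \cite{WY} asserts (VP), with uniqueness of $h$, for closed $M$ and autonomous $H$ satisfying (H1)--(H3) and one more condition.
\begin{itemize}
\item[\textbf{(H4)}] \textbf{Osgood Growth}: for each compact $K\subset T^*M$, one has $\langle p,H_p\rangle-H\le f_K(u)$ on $K\times[0,\infty)$, where $f_K>0$ is continuous and $\int_0^\infty du/f_K=\infty$.
\end{itemize}
It is used there in a Lagrangian form (L4), namely $L\le f_K(u)$ over compact sets $K\subset TM$. Wang, Wang and Yan \cite{WWY} then proved the principle with the bound $|H_u|\le\lambda$ in place of (H3) and (H4). Under the same bound, Cannarsa, Cheng, Wang and Yan \cite{CCWY} developed the equivalent principle of Herglotz. With Jin \cite{CCJWY} they treated time-dependent Lagrangians, assuming in addition a condition such as $|L_t|\le C_1+C_2L$. The bound on $H_u$ remains a standing assumption in recent work \cite{CHW,JYZ}.

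In this paper we show that no condition on the dependence on $u$ is needed, and we determine how much of (H3) is. A point $(x,u,t)\in M\times\R\times\R$ is called an \emph{event}. A \emph{path} is a pair $(\gm,u)$ on a compact time interval, with $\gm$ continuous and piecewise $C^1$ and $u$ Lipschitz, such that
\begin{equation}\label{path}
\dot u(\tau)\ge L(\gm(\tau),u(\tau),\dot\gm(\tau),\tau)\quad\text{a.e.}
\end{equation}
We regard it as the curve of events $(\gm(\tau),u(\tau),\tau)$. Every orbit $z$ gives a path $\hat z(\tau):=(X(\tau),U(\tau),\tau)$. For an event $a=(x_0,u_0,t_0)$ and $t>t_0$, the Herglotz \emph{action function} is
\[h_a(x,t):=\inf\{u\in\R:\text{ a path leads from $a$ to }(x,u,t)\}\in[-\infty,+\infty].\]
An orbit is \emph{minimizing} if $U(t)=h_{\hat z(s)}(X(t),t)$ for all $s<t$ in its domain. The following condition is a weakening of (H3).
\begin{itemize}
\item[\textbf{(H3$'$)}] \textbf{Completeness of Minimizers}: every minimizing orbit on a bounded interval extends, as an orbit, to the closure of that interval.
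\end{itemize}

\begin{Theorem}\label{T1}
Let $M$ be closed and let $H$ satisfy (H1), (H2) and (H3), or only (H1), (H2) and (H3$'$). Then (VP) holds. For every $a=(x_0,u_0,t_0)$ and $T>t_0$, the function $h_a$ is the only continuous solution of (\ref{imp}) on $M\times(t_0,T]$. If $\gm$ attains the infimum in (\ref{imp}), then $(\gm(\tau),h_a(\gm(\tau),\tau),\tau)=\hat z(\tau)$ for some orbit $z$.
\end{Theorem}

\begin{Theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, the following hold for every event $a=(x_0,u_0,t_0)$.
\begin{itemize}
\item[(i)] $h_a(x,t)$ is the minimum of $U(t)$ over the orbits with $\hat z(t_0)=a$ and $X(t)=x$.
\item[(ii)] If $(\gm,u)$ is absolutely continuous on $[t_0,t]$, starts at $a$ and satisfies (\ref{path}), then $u(t)\ge h_a(\gm(t),t)$. If equality holds, then $(\gm,u)=(X,U)$ for some orbit.
\item[(iii)] Every orbit with $\hat z(t_0)=a$ satisfies $U(t)=h_a(X(t),t)$ for $t>t_0$ close to $t_0$.
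\end{itemize}
\end{Theorem}

Reversing time replaces $H$ by $\check H(x,u,p,t):=H(x,-u,-p,-t)$. Property (VP) for $\check H$ is the backward principle for $H$.

\begin{Theorem}\label{T3}
Let $M$ be closed and let $H$ satisfy (H1) and (H2). Then (VP) holds for both $H$ and $\check H$ if and only if (H3$'$) holds.
\end{Theorem}

\begin{Theorem}\label{T4}
Let $M$ be arbitrary and let $H$ satisfy (H1), (H2) and (H3$'$). Then (VP) holds if and only if
\begin{equation}\label{B}
h_a(x,t)>-\infty\quad\text{for all }a=(x_0,u_0,t_0),\ x\in M,\ t>t_0.
\end{equation}
In that case all conclusions of Theorems \ref{T1} and \ref{T2} hold.
\end{Theorem}

Since $L\ge-H(x,u,0,t)$, condition (\ref{B}) holds for instance if $H(x,u,0,t)\le C(1+|u|)$. For $H=\frac12|p|^2$, Theorem \ref{T4} is the statement of Hopf and Rinow that geodesic completeness yields minimal geodesics.

Theorems \ref{T1} and \ref{T2} remove (H4) from the three theorems of \cite{WY}. They also apply to the Lipschitz Hamiltonians above, when these are $C^2$ over a closed manifold (Proposition \ref{lip}). We do not treat the $C^1$ Lagrangians allowed in \cite{CCJWY}. Both time directions are needed in Theorem \ref{T3}: forward completeness does not imply (VP), even under (H4), and (VP) for $H$ alone does not imply (H3$'$). We do not characterize the Hamiltonians for which only one of the two principles holds.

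The role of (H4) in \cite{WY} is to bound the action by that of a single test curve. Without it, it is not even clear that $h_a<+\infty$. We study instead the set of events that can be reached from a given set, and show by a local argument that its lower boundary is made of orbits which go back to the initial time. For the set reached from a whole line $\{x_0\}\times\R\times\{t_0\}$ there can be no such orbit, so this set is everything. Reversing time then gives $h_a<+\infty$.

This point of view is borrowed from Lorentzian causality, where boundaries of future sets are ruled by null geodesics \cite{P} and futures of inextendible curves define ideal points \cite{GKP}. Minguzzi \cite{Mi1,Mi2} developed the correspondence between causality and least action for mechanical Lagrangians independent of $u$. We also use Weierstrass' comparison with classical solutions, as in \cite{M,WY}, and the device of touching a semicontinuous value function from below, as in \cite{BJ}.

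Section 2 collects local properties of paths. Section 3 describes the boundaries of future sets. The theorems are proved in Section 4, and Section 5 contains the examples.

\section{\sc Local properties of paths}

In this section and the next, $M$ is arbitrary unless stated otherwise. We fix any Riemannian metric on $M$, with distance $d$. For $b=(x,u,t)$ and $r\in\R$ we write $b+r:=(x,u+r,t)$.

By (H1) and (H2), $p\mapsto H_p$ is a diffeomorphism on each fiber and $L$ is $C^2$. Along an orbit, in local coordinates,
\begin{equation}\label{EL}
\dot U=L,\qquad P=L_v,\qquad \dot P=L_x+L_uP.
\end{equation}
Given a compact set of events and $A\ge0$, let $C_A$ be the maximum of $H$ over this set for $|p|\le A$. Over this set we have
\begin{equation}\label{sl}
L(x,u,v,t)\ge A|v|-C_A.
\end{equation}
In particular, over a compact set of events an upper bound for $L$ bounds $v$, and hence $p=L_v$.

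\subsection{Ordering of events}

We write $a\prec b$, and say that $a$ \emph{precedes} $b$, if some path from $a$ to $b$ satisfies $\dot u\ge L+\ep$ a.e.\ for some $\ep>0$. Taking $\gm$ constant and $\dot u$ large, we see that every event precedes, and is preceded by, events arbitrarily close to it.

The map $(x,u,t)\mapsto(x,-u,-t)$ takes the paths of $H$ to those of $\check H$ and reverses $\prec$. Together with $p\mapsto-p$, it takes orbits to orbits. We refer to this as \emph{reversal}.

\begin{Lemma}\label{order}
\begin{itemize}
\item[(i)] The relation $\prec$ is transitive and open.
\item[(ii)] If a path leads from $a$ to $b$, then $a\prec b+r$ and $a-r\prec b$ for all $r>0$.
\item[(iii)] If $a\prec b$ and a path leads from $b$ to $c$, then $a\prec c$. The same holds if a path leads from $a$ to $b$ and $b\prec c$.
\end{itemize}
\end{Lemma}
\Proof
(i) Transitivity follows by concatenation. To move the endpoints of a path slightly, make an affine change of time, add a small affine function to $u$, and deform $\gm$ in charts near its ends by a $C^1$-small amount. Since $\dot u$ and $\dot\gm$ are bounded, $\dot u-L$ changes uniformly little.

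(ii) Let the path be $(\gm,u)$ on $[s,t]$. Choose $\lambda>0$ bounding $|L_u(\gm,u+\rho,\dot\gm,\tau)|$ for $0\le\rho\le r$. Put $\delta(\tau)=\ep(e^{\lambda(\tau-s)}-1)$, where $\ep>0$ is determined by $\delta(t)=r$. Then
\[\dot u+\dot\delta\ge L(\gm,u,\dot\gm,\tau)+\lambda\delta+\lambda\ep\ge L(\gm,u+\delta,\dot\gm,\tau)+\lambda\ep.\]
Thus $a\prec b+r$. The other relation follows by reversal.

(iii) In the first case $a\prec b-r\prec c$ for small $r>0$, by (i) and (ii). The second case is symmetric.
\End

It follows that
\begin{equation}\label{epi}
a\prec(x,u,t)\iff u>h_a(x,t).
\end{equation}
Hence $h_a$ is upper semicontinuous, and an orbit is minimizing if and only if none of its events precedes another. In particular, (H3$'$) is invariant under reversal.

\subsection{Short paths and classical solutions}

For $0\le\eta\le1$, an \emph{$\eta$-path} is an absolutely continuous pair $(\gm,u)$ such that
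\[\dot u\ge\min_{|r|\le\eta}L(\gm,u+r,\dot\gm,\tau)\quad\text{a.e.}\]
Every path is a $0$-path, and the $0$-paths are the competitors in Theorem \ref{T2}(ii). Positive $\eta$ will be needed only for the uniqueness in Theorem \ref{T1}.

An event $b$ of a set $E$ is \emph{lowest} if $b-r\notin E$ for all $r>0$.

\begin{Lemma}\label{short}
Let $b$ be a lowest event of a closed set $E$. Consider $1$-paths in $E$ whose durations tend to $0$ and whose terminal events tend to $b$. Then these paths converge uniformly to $b$.
\end{Lemma}
\Proof
Let $b=(x,u,t)$, and let the paths be $(\gm_n,u_n)$, ending at time $t_n$. If the assertion fails, there is a small $r>0$ such that, along a subsequence, they are not contained in the compact box $Q=\bar B(x,r)\times[u-r,u+r]$. Let $\sigma_n$ be the last time at which $(\gm_n,u_n)\in\partial Q$. By (\ref{sl}), for every $A$,
\[2r\ge u_n(t_n)-u_n(\sigma_n)\ge A\,d(\gm_n(\sigma_n),\gm_n(t_n))-C_A(t_n-\sigma_n).\]
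Hence $\gm_n(\sigma_n)\to x$ and $\limsup u_n(\sigma_n)\le u$. So for large $n$ the point $(\gm_n,u_n)(\sigma_n)$ lies on the bottom face of $Q$. The corresponding events converge to $b-r$, which therefore belongs to $E$, a contradiction.
\End

\begin{Lemma}\label{var}
Let $z$ be an orbit on $[s,t]$. There is a $C^2$ function $\chi^+$ near $X(t)$, with value $U(t)$ and differential $P(t)$ at $X(t)$, such that a path leads from $\hat z(s)$ to each event $(y,\chi^+(y),t)$. There is also a $C^2$ function $\chi^-$ near $X(s)$, with value $U(s)$ and differential $P(s)$ at $X(s)$, such that a path leads from each event $(y,\chi^-(y),s)$ to $\hat z(t)$.
\end{Lemma}
\Proof
By reversal it suffices to construct $\chi^+$. By concatenation we may assume that $X([s,t])$ lies in a chart. For $y$ near $X(t)$, set
\[\gm_y(\tau)=X(\tau)+\frac{\tau-s}{t-s}(y-X(t)),\]
and solve $\dot u_y=L(\gm_y,u_y,\dot\gm_y,\tau)$ with $u_y(s)=U(s)$. The solution exists on $[s,t]$, and $\chi^+(y):=u_y(t)$ is $C^2$. Let $(\xi,w)$ be a derivative of $(\gm_y,u_y)$ with respect to $y$ at $y=X(t)$. By (\ref{EL}),
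\[\frac{d}{d\tau}\big(w-\langle P,\xi\rangle\big)=L_u\,\big(w-\langle P,\xi\rangle\big).\]
This quantity vanishes at time $s$, hence at time $t$. Thus $d\chi^+(X(t))=P(t)$.
\End

We recall the method of characteristics \cite[Section 3.2]{E}. Let $\chi$ be $C^2$ near $x$, let $t\in\R$, and let $z_y$ be the orbit with $z_y(t)=(y,\chi(y),d\chi(y))$. If $V$ is a small closed coordinate ball centered at $x$ and $\ep>0$ is small, then $(y,\tau)\mapsto(X_y(\tau),\tau)$ is a $C^1$ diffeomorphism from $V\times[t-\ep,t+\ep]$ onto a compact neighborhood $\Gamma$ of $(x,t)$. The formula $S(X_y(\tau),\tau):=U_y(\tau)$ defines a $C^1$ solution of
\[S_t+H(\cdot,S,S_x,\cdot)=0\quad\text{on }\Gamma.\]
We call $(\Gamma,S)$ a \emph{tube} of $\chi$ at $(x,t)$.

\begin{Lemma}\label{comp}
For every tube there is $\lambda>0$ with the following property. Let $(\gm,u)$ be an $\eta$-path with $(\gm(\tau),\tau)\in\Gamma$, and put $D(\tau)=u(\tau)-S(\gm(\tau),\tau)$. Then
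\[\dot D\ge-\lambda(|D|+\eta)\quad\text{a.e.\ on }\{|D|\le1\}.\]
In particular, if $\eta=0$ and $D\ge0$ at some time, then $D\ge0$ at all later times.
\end{Lemma}
\Proof
Put $p=S_x(\gm(\tau),\tau)$. For almost every $\tau$, Fenchel's inequality gives some $|r|\le\eta$ with $\dot u\ge\langle p,\dot\gm\rangle-H(\gm,u+r,p,\tau)$. On the other hand, $\frac{d}{d\tau}S(\gm,\tau)=\langle p,\dot\gm\rangle-H(\gm,S,p,\tau)$. Therefore
\[\dot D\ge H(\gm,S,p,\tau)-H(\gm,S+D+r,p,\tau).\]
For $|D|\le1$ all the arguments of $H$ lie in a fixed compact set, however large $\dot\gm$ is.
\End

\subsection{A priori compactness}

\begin{Lemma}\label{cpt}
Assume (H3$'$). Let $z_n$ be minimizing orbits on intervals $I_n\subset[-T,T]$. If the points $z_n(\sigma_n)$ lie in a compact set for some $\sigma_n\in I_n$, then all the sets $z_n(I_n)$ lie in one compact set.
\end{Lemma}
\Proof
By (H3$'$) each $z_n(I_n)$ is relatively compact. If the assertion fails, then along a subsequence there are $\tau_n\in I_n$ such that $z_n(\tau_n)$ leaves every compact set. We may assume that $\sigma_n\to\sigma$, $z_n(\sigma_n)\to\zeta$, $\tau_n\to\tau$ and, by reversal, $\tau\ge\sigma$. Let $z$ be the orbit with $z(\sigma)=\zeta$, and let $\omega>\sigma$ be the upper end of its maximal interval of existence. By continuous dependence, $\omega\le\tau$ and $z_n\to z$ on $(\sigma,\omega)$. Since $\prec$ is open, $z$ is minimizing on $(\sigma,\omega)$. This contradicts (H3$'$).
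\End

\section{\sc Future sets and their boundaries}

\subsection{Future sets}

Let $\Sigma$ be a closed set of events of time $t_0$, and let $t_0<T\le\infty$. A closed set $E$ of events with times in $[t_0,T]$ is a \emph{future set issuing from $\Sigma$} if it has the following two properties.
\begin{itemize}
\item[\textbf{(F1)}] If $b\in E$, then $b+r\in E$ for all $r>0$, and $c\in E$ for all $c\succ b$ of time at most $T$.
\item[\textbf{(F2)}] Every lowest event of $E$ of time greater than $t_0$ is the limit of the terminal events of $\eta_n$-paths which lie in $E$ and start in $\Sigma$, with $\eta_n\to0$.
\end{itemize}
Such a set is the epigraph of the lower semicontinuous function
\[g_E(x,t):=\inf\{u:(x,u,t)\in E\}\in[-\infty,+\infty].\]
Its lowest events are the events $(x,g_E(x,t),t)$ with $g_E(x,t)$ finite.

For a set $\Lambda$ of events, put $I^+(\Lambda):=\{b:a\prec b\text{ for some }a\in\Lambda\}$. By Lemma \ref{order}, the closure $\overline{I^+(\Lambda)}$ contains $\Lambda$ and satisfies (F1), and every event preceded by an event of this closure belongs to $I^+(\Lambda)$. The closure also satisfies (F2) if $\Lambda=\Sigma$, or if $\Lambda$ is the set of events of a $0$-path starting in $\Sigma$. Indeed, in these cases every event of $I^+(\Lambda)$ is reached from $\Sigma$ by a $0$-path in $\overline{I^+(\Lambda)}$. We write $E_a:=\overline{I^+(a)}$.

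\begin{Lemma}\label{low}
Let $E$ be a future set. No event of $E$ precedes a lowest event. A path which starts in $E$ stays in $E$ up to time $T$. If such a path ends at a lowest event, then all its events are lowest; if moreover it comes from an orbit, then this orbit is minimizing.
\end{Lemma}
\Proof
If $b\in E$ and $b\prec c$, then $b\prec c-r$ for some $r>0$, so $c$ is not lowest. The other assertions follow from this, Lemma \ref{order}(ii) and the closedness of $E$.
\End

\subsection{Lowest events and orbits}

\begin{Proposition}\label{key}
Assume (H3$'$), and let $E$ be a future set issuing from $\Sigma$. Every lowest event $b=(x,u,t)$ of $E$ with $t>t_0$ is the terminal event of a minimizing orbit on $[t_0,t]$, which starts in $\Sigma$ and consists of lowest events of $E$.
\end{Proposition}
\Proof
Write $g=g_E$. Suppose first that a $C^2$ function $\chi$ touches $g(\cdot,t)$ from below at $x$, that is, $\chi\le g(\cdot,t)$ near $x$ and $\chi(x)=u$. Let $z$ be the orbit with $z(t)=(x,u,d\chi(x))$.

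\medskip
\noindent\textbf{Claim A:} $\hat z(t-\ep)\in E$ for some $\ep>0$.

\noindent\textbf{Proof of Claim A:}
Subtracting $|y-x|^2$ from $\chi$ in a chart, we may assume that $\chi(y)<g(y,t)$ for $y\ne x$. Take a tube $(\Gamma,S)$ of $\chi$ at $(x,t)$ with $t-\ep>t_0$. Let $y\in V$ and $\tau\in[t-\ep,t]$. By Lemma \ref{low},
\begin{equation}\label{central}
\hat z_y(\tau)\in E\ \Longrightarrow\ (y,\chi(y),t)\in E\ \Longrightarrow\ y=x\text{ and $\hat z_y(\tau)$ is lowest}.
\end{equation}
In particular, $g\ge S$ on $\Gamma\cap\{\tau\le t\}$.

Let $(\gm_n,u_n)$ be the $\eta_n$-paths given by (F2) for $b$, defined on $[t_0,t_n]$. We may assume that $t_n\le t$. Indeed, if $t_n>t$ along a subsequence, Lemma \ref{short} applied on $[t,t_n]$ shows that the events at time $t$ also converge to $b$, and we cut the paths there.

For large $n$, let $\sigma_n$ be the least time such that $(\gm_n(\tau),\tau)\in\Gamma$ for all $\tau\in[\sigma_n,t_n]$. Then $\gm_n(\sigma_n)=X_{y_n}(\sigma_n)$, where $y_n\in\partial V$ or $\sigma_n=t-\ep$. On $[\sigma_n,t_n]$ the function $D_n=u_n-S(\gm_n,\cdot)$ is nonnegative, because the path lies in $E$. Moreover $D_n(t_n)\to0$. By Lemma \ref{comp}, $e^{\lambda\tau}(D_n+\eta_n)$ is nondecreasing as long as $D_n\le1$. Going backward from $t_n$, we obtain for large $n$
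\[0\le D_n(\sigma_n)\le e^{\lambda\ep}\big(D_n(t_n)+\eta_n\big)\longrightarrow0.\]
Passing to a subsequence, we find an event $\hat z_y(\sigma)\in E$ with $y\in\partial V$ or $\sigma=t-\ep$. By (\ref{central}), $y=x$. Hence $\sigma=t-\ep$.
\End

\noindent\textbf{Claim B:} $z$ is defined on $[t_0,t]$ and has the required properties.

\noindent\textbf{Proof of Claim B:}
Let $\omega$ be the infimum of the times $s\in(t_0,t)$ such that $z$ is defined on $[s,t]$ and $\hat z(s)\in E$. By Claim A there are such times. By Lemma \ref{low}, $z$ is minimizing on $(\omega,t]$, so it extends to $\omega$ by (H3$'$). The event $\hat z(\omega)$ belongs to $E$ and is lowest.

Suppose that $\omega>t_0$. Let $\chi^-$ be given by Lemma \ref{var} for $z$ on $[\omega,t]$. A path leads from $(y,\chi^-(y),\omega)$ to $b$. By Lemma \ref{low}, this event is lowest if it lies in $E$. Hence $\chi^-$ touches $g(\cdot,\omega)$ from below at $X(\omega)$, with differential $P(\omega)$. Claim A, applied at $\hat z(\omega)$, now contradicts the definition of $\omega$. Thus $\omega=t_0$.

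The event $\hat z(t_0)$ is the limit of the lowest events $\hat z(s)$ as $s\downarrow t_0$. By (F2) and a diagonal argument, it is the limit of the terminal events of $1$-paths in $E$ which start in $\Sigma$. Their durations tend to $0$. By Lemma \ref{short} their initial events also tend to $\hat z(t_0)$. Hence $\hat z(t_0)\in\Sigma$.
\End

Now let $b$ be any lowest event with $t>t_0$. Choose a closed coordinate ball around $x$ on which $g(\cdot,t)\ge u-1$. Let $x_n$ minimize $g(y,t)+n|y-x|^2$ on this ball. Then $x_n\to x$ and $g(x_n,t)\to u$. For large $n$, a quadratic function touches $g(\cdot,t)$ from below at $x_n$. Claim B gives minimizing orbits $z_n$ in $E$ from $\Sigma$ to $(x_n,g(x_n,t),t)$.

Fix a compact neighborhood of $b$. By Lemma \ref{short}, there is $\delta>0$ such that $\hat z_n([t-\delta,t])$ lies in this neighborhood for all large $n$. By the mean value theorem, $L=\dot U_n$ is bounded above, uniformly in $n$, at some time $\sigma_n\in[t-\delta,t]$. By (\ref{sl}), the points $z_n(\sigma_n)$ lie in a compact set. By Lemma \ref{cpt}, a subsequence of $z_n$ converges on $[t_0,t]$ to an orbit. This orbit lies in $E$ and leads from $\Sigma$ to $b$. Lemma \ref{low} completes the proof.
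\End

\subsection{Finiteness of the action}

The next proposition takes the place of the Osgood condition.

\begin{Proposition}\label{conn}
Assume (H3$'$). Let $x_0,x\in M$ and $t_0<t$.
\begin{itemize}
\item[(i)] For every $u$ there is $u_0$ such that $(x_0,u_0,t_0)\prec(x,u,t)$.
\item[(ii)] For every $u_0$ there is $u$ such that $(x_0,u_0,t_0)\prec(x,u,t)$. That is, $h_a<+\infty$ for every $a$.
\end{itemize}
\end{Proposition}
\Proof
Let $\Sigma=\{x_0\}\times\R\times\{t_0\}$ and $E=\overline{I^+(\Sigma)}$. Since $\Sigma\subset E$, no event of $\Sigma$ is lowest. By Proposition \ref{key}, $E$ has no lowest event of time greater than $t_0$. Thus $g_E$ takes only the values $\pm\infty$ at such times.

Take a smooth curve $\gm:[t_0,t]\to M$ from $x_0$ to $x$, and let
\[J=\{\tau\in[t_0,t]:g_E(\gm(\tau),\tau)=-\infty\}.\]
This set is closed and contains $t_0$. Let $s\in J$ with $s<t$. The solution of $\dot w=L(\gm,w,\dot\gm,\tau)$ with $w(s)=0$ exists for a short time and gives a path in $E$. So $g_E(\gm(\tau),\tau)<+\infty$ for $\tau$ slightly greater than $s$, and these times belong to $J$. Hence $J=[t_0,t]$.

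Since $x$ and $t$ are arbitrary, $E$ contains all events of time greater than $t_0$. Each of them is preceded by another, and so belongs to $I^+(\Sigma)$. This proves (i). Applying (i) to $\check H$ gives (ii).
\End

On a closed manifold the lower bound is automatic. The idea of looking at a time when $U$ crosses a fixed level downward is taken from \cite[Lemma 4.3]{WY}.

\begin{Proposition}\label{lower}
If $M$ is closed, then (H3$'$) implies (\ref{B}).
\end{Proposition}
\Proof
Fix $a=(x_0,u_0,t_0)$ and $T>t_0$. For $t\in(t_0,T]$ put $m(t)=\min_Mg_{E_a}(\cdot,t)$. If $-\infty<m(t)<u_0-1$, Proposition \ref{key} gives a minimizing orbit from $a$ with $U(t)=m(t)$. At the first time when $U=u_0-1$, we have $L=\dot U\le0$. By (\ref{sl}) and the compactness of $M$, the orbit is then in a compact set independent of $t$. Lemma \ref{cpt} yields a constant $c\le u_0-1$ such that
\begin{equation}\label{dich}
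m(t)=-\infty\quad\text{or}\quad m(t)\ge c,\qquad\text{for all }t\in(t_0,T].
\end{equation}

By (\ref{sl}) there is $\delta>0$ such that $L\ge-1/\delta$ over $M\times[c-1,c]\times[t_0,T]$. Suppose that all paths from $a$ satisfy $u\ge c$ up to some time $s\in[t_0,T)$; this is true for $s=t_0$. Then they satisfy $u\ge c-1$ up to time $s'=\min\{s+\delta,T\}$. Hence $m\ge c-1$ on $(t_0,s')$, and (\ref{dich}) improves this to $m\ge c$. Since paths from $a$ lie in $E_a$, they satisfy $u\ge c$ up to time $s'$. After finitely many steps we obtain $h_a\ge c$ on $M\times(t_0,T]$.
\End

\section{\sc Proofs of the theorems}

\subsection{The implicit equation}

The two lemmas of this subsection use only (H1) and (H2).

\begin{Lemma}\label{sol}
Let $h$ be a continuous solution of (\ref{imp}) on $M\times(t_0,T]$, and let $a=(x_0,u_0,t_0)$. Then the closure $E$ of the epigraph of $h$ is a future set issuing from $\{a\}$, and $h\le h_a$.
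\end{Lemma}
\Proof
Let $t_0<s<t\le T$, and let $\gm$ be piecewise $C^1$ on $[s,t]$. Concatenating $\gm$ with almost minimizing curves for $h(\gm(s),s)$, we get
\begin{equation}\label{dpp}
h(\gm(t),t)\le h(\gm(s),s)+\int_s^tL(\gm,h(\gm,\tau),\dot\gm,\tau)d\tau.
\end{equation}
Let $(\gm,u)$ be a path on $[s,t]$, and put $D=h(\gm,\cdot)-u$. Since $\dot\gm$ is bounded, (\ref{dpp}) gives a constant $\lambda$ such that $D(\tau')-D(\tau)\le\lambda\int_\tau^{\tau'}|D|$ for $\tau<\tau'$. By Gronwall's inequality, $D(s)\le0$ implies $D(t)\le0$. This proves (F1) for events $b$ of time greater than $t_0$. For events of time $t_0$ it follows because $\prec$ is open.

To prove (F2), fix $(x,t)$ and $0<\eta\le1$. Let $\gm$ realize the infimum in (\ref{imp}) up to $\eta$, and put
\[w(s)=u_0+\int_{t_0}^sL(\gm,h(\gm,\tau),\dot\gm,\tau)d\tau.\]
By (\ref{imp}), $h(\gm(s),s)\le w(s)$ for $s\in(t_0,t]$. By (\ref{dpp}),
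\[w(t)-\eta\le h(x,t)\le h(\gm(s),s)+w(t)-w(s).\]
Thus $w-\eta\le h(\gm,\cdot)\le w$. So $(\gm,w)$ is an $\eta$-path in $E$, which starts at $a$ and ends within $\eta$ of $(x,h(x,t),t)$. This proves (F2). It also shows that $a\in E$, so $h\le h_a$ by (F1) and (\ref{epi}).
\End

\begin{Lemma}\label{equiv}
Property (VP) holds if and only if, for every $a$, the function $h_a$ is finite and continuous and an orbit leads from $a$ to each event $(x,h_a(x,t),t)$. In that case $h_a$ solves (\ref{imp}), and $a$ is a lowest event of $E_a$. Moreover, for every piecewise $C^1$ curve $\gm$ with $\gm(t_0)=x_0$, the function $f(\tau)=h_a(\gm(\tau),\tau)$ tends to $u_0$ as $\tau\downarrow t_0$, and
\begin{equation}\label{mono}
\tau\longmapsto f(\tau)-\int_{t_0}^\tau L(\gm,f,\dot\gm,s)ds\quad\text{is nonincreasing.}
\end{equation}
\end{Lemma}
\Proof
If $h$ is as in (VP), then $h\le h_a$ by Lemma \ref{sol}, and $h\ge h_a$ because an orbit leads from $a$ to $(x,h(x,t),t)$. So $h_a=h$ has the stated properties.

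Conversely, assume these properties. Then $g_{E_a}=h_a$ for $t>t_0$, by (\ref{epi}) and continuity. By Lemma \ref{low}, an orbit from $a$ to $(x,h_a(x,t),t)$ consists of lowest events. So $a$ is lowest, and $U=h_a(X,\cdot)$ along this orbit.

Let $\gm$ and $f$ be as in the statement. Since $a$ is lowest in the closed set $E_a$, we have $\liminf_{\tau\downarrow t_0}f(\tau)\ge u_0$. Put $f(t_0)=u_0$. For any $s\ge t_0$, the local solution of $\dot w=L(\gm,w,\dot\gm,\tau)$ with $w(s)=f(s)$ gives a path in $E_a$. Hence $f\le w$ just after $s$. For $s=t_0$ this shows that $f$ is continuous at $t_0$. For every $s$ it shows that the upper right derivative of $f$ at $s$ is at most $L(\gm(s),f(s),\dot\gm(s+),s)$. This proves (\ref{mono}), and with it the inequality $\le$ in (\ref{imp}). Equality holds along the orbit above.
\End

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T4}}

By Lemma \ref{equiv}, (VP) implies (\ref{B}). In view of Proposition \ref{lower}, it remains to derive all conclusions of Theorems \ref{T1} and \ref{T2} from (H3$'$) and (\ref{B}), for arbitrary $M$. Fix $a=(x_0,u_0,t_0)$.

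\medskip
\noindent\textbf{(a) Existence.}
Let $g=g_{E_a}$ and $t>t_0$. By Proposition \ref{conn}(ii), $g\le h_a<+\infty$. If $g(x,t)=-\infty$, then $E_a$ contains the line $\{x\}\times\R\times\{t\}$. By Proposition \ref{conn}(i), every event of time $t+1$ then belongs to $I^+(a)$, contrary to (\ref{B}). So $g(x,t)$ is finite.

By Proposition \ref{key}, an orbit leads from $a$ to $(x,g(x,t),t)$. Hence $h_a=g$. This function is both upper and lower semicontinuous, so Lemma \ref{equiv} gives (VP). We have also proved Theorem \ref{T2}(i).

\medskip
\noindent\textbf{(b) Uniqueness.}
Let $h$ be a continuous solution of (\ref{imp}). By Lemma \ref{sol}, $h\le h_a$. By the same lemma and Proposition \ref{key}, an orbit leads from $a$ to each event $(x,h(x,t),t)$. So $h\ge h_a$.

\medskip
\noindent\textbf{(c) Absolutely continuous competitors.}
Let $(\gm,u)$ be a $0$-path on $[t_0,t]$ starting at $a$, and let $\Lambda$ be its compact set of events. Then $E=\overline{I^+(\Lambda)}$ is a future set issuing from $\{a\}$. The open sets $I^+(a_N)$, where $a_N=(x_0,-N,t_0-1)$, increase with $N$. By Proposition \ref{conn}(i) they cover $\Lambda$, so one of them contains $\Lambda$. Then $E\subset E_{a_N}$, and (a) gives
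\[-\infty<h_{a_N}(\gm(t),t)\le g_E(\gm(t),t)\le u(t).\]
By Proposition \ref{key}, an orbit leads from $a$ to the lowest event of $E$ over $(\gm(t),t)$. Hence $h_a(\gm(t),t)\le u(t)$.

\medskip
\noindent\textbf{(d) Regularity of minimizers.}
Suppose that $u(t)=h_a(\gm(t),t)$ in (c). Let $s\in(t_0,t)$ and $b=(\gm(s),u(s),s)$. By (c), $u(s)\ge h_a(\gm(s),s)$. If this inequality were strict, then $a\prec b$. Applying (a) and (c) at $b$, together with Lemma \ref{order}(iii), we would get
\[u(t)\ge h_b(\gm(t),t)>h_a(\gm(t),t).\]
Hence $u=h_a(\gm,\cdot)$ on $(t_0,t]$.

Fix $s\in(t_0,t)$ and an orbit $z$ from $a$ to $b$. Let $\omega$ be the supremum of the times $s'\in[s,t]$ such that $z$ extends to $[t_0,s']$ with $(X,U)=(\gm,u)$ on $[s,s']$. By Lemma \ref{low}, $z$ is minimizing on $[t_0,\omega)$, so it extends to $\omega$.

Suppose that $\omega<t$. Take $\chi^+$ from Lemma \ref{var} for $z$ on $[t_0,\omega]$. Let $(\Gamma,S)$ be a tube of $\chi^+(y)+|y-X(\omega)|^2$ at $(X(\omega),\omega)$. The orbit $z_{X(\omega)}$ of this tube continues $z$. For $y\ne X(\omega)$ we have $a\prec\hat z_y(\omega)$. By Lemma \ref{order}(iii), $S>h_a$ along $X_y$ for $\tau\ge\omega$. On the other hand, Lemma \ref{comp} gives
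\[S(\gm(\tau),\tau)\le u(\tau)=h_a(\gm(\tau),\tau)\]
for $\tau$ slightly greater than $\omega$. For these $\tau$ it follows that $\gm(\tau)=X(\tau)$, and then $U=S\le u=h_a\le U$. This contradicts the definition of $\omega$.

Thus $(\gm,u)$ agrees on $[s,t]$ with an orbit defined on $[t_0,t]$. The orbits obtained for different $s$ have the same $(X,U,\dot X)$ near $t$, so they coincide. This proves Theorem \ref{T2}(ii).

If $\gm$ attains the infimum in (\ref{imp}), the function in (\ref{mono}) is constant. Then $(\gm,f)$ is a path from $a$ with $f(t)=h_a(\gm(t),t)$, and it comes from an orbit by what we have just proved. This completes the proof of Theorem \ref{T1}.

\medskip
\noindent\textbf{(e) Short orbits.}
Let $z$ be an orbit with $\hat z(t_0)=a$. Take a tube $(\Gamma,S)$ at $(x_0,t_0)$ of a function with value $u_0$ and differential $P(t_0)$ at $x_0$. For $t>t_0$, choose an orbit from $a$ to $(X(t),h_a(X(t),t),t)$. By Lemmas \ref{equiv} and \ref{short}, its events converge uniformly to $a$ as $t\downarrow t_0$. So it stays over $\Gamma$ when $t$ is close to $t_0$. Lemma \ref{comp} then gives $h_a(X(t),t)\ge S(X(t),t)=U(t)$. The opposite inequality is trivial, and Theorem \ref{T2}(iii) follows.
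\End

\subsection{Proof of Theorem \ref{T3}}

Since (H3$'$) is invariant under reversal, it implies (VP) for $H$ and $\check H$ by Theorem \ref{T1}. For the converse it suffices, again by reversal, to show that (VP) for $H$ forces every minimizing orbit $z$ on $[t_0,t_1)$ to extend to $t_1$.

Fix $s\in(t_0,t_1)$, and put $a=\hat z(t_0)$ and $b=\hat z(s)$. Then
\[h_a(X(\tau),\tau)=U(\tau)=h_b(X(\tau),\tau),\qquad s<\tau<t_1.\]
Since $M$ is compact, $X(\tau)$ has an accumulation point $x_1$ as $\tau\uparrow t_1$. By Lemma \ref{equiv}, $h_a$ and $h_b$ are continuous, so they take the same value $u_1$ at $(x_1,t_1)$. By the same lemma, an orbit $z'$ leads from $b$ to $c=(x_1,u_1,t_1)$.

Take $\chi^+$ from Lemma \ref{var} for $z$ on $[t_0,s]$, and $\chi^-$ for $z'$ on $[s,t_1]$. These functions have the same value at $X(s)$, and their differentials there are $P(s)$ and $P'(s)$. If $P(s)\ne P'(s)$, then $\chi^+(y)<\chi^-(y)$ for some $y$. By Lemma \ref{order}, $a\prec(y,\chi^-(y),s)$ and hence $a\prec c$. This contradicts $u_1=h_a(x_1,t_1)$. Therefore $z'(s)=z(s)$, and $z'$ extends $z$ to $t_1$.
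\End

\section{\sc Sharpness of the assumptions}

\subsection{Lipschitz Hamiltonians}

\begin{Proposition}\label{lip}
Let $M$ be closed. Assume (H1), (H2), $|H_u|\le\lambda$ and $|L_t|\le C(1+|L|)$. Then (H3$'$) holds.
\end{Proposition}
\Proof
The assumptions are invariant under reversal, so it suffices to consider a minimizing orbit on $[t_0,t_1)$. Note that $|L_u|\le\lambda$. For $t$ near $t_1$, solve $\dot u=L$, $u(t_0)=U(t_0)$, along a minimal geodesic from $X(t_0)$ to $X(t)$. Gronwall's inequality bounds $u(t)$ uniformly, and $U(t)\le u(t)$. So $U$ is bounded above. Since $\dot U\ge-H(X,U,0,\tau)\ge-C'-\lambda|U|$, it is also bounded below. Hence $L=\dot U$ is bounded below along the orbit, and is integrable. From $\frac{d}{d\tau}H=-L_t-H_uH$ we see that $H$ is bounded along the orbit. By superlinearity $P$ is bounded, so the orbit extends to $t_1$.
\End

\subsection{Examples}

In the first four examples $M=\R/\mathbb Z$ and $H=H(u,p)$. Then $\dot p=-H_up$ and $\dot H=-H_uH$. So either $p\equiv0$, or $H/p$ is constant along the orbit.

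\medskip
\noindent\textbf{(a) A complete system which is neither Osgood nor Lipschitz.}
Put $A=1+u^2$ and
\[H=\tfrac12Ap^2+A^2p\sin u,\qquad L=\frac{(v-A^2\sin u)^2}{2A}.\]
If $p\equiv0$, then $u$ is constant. If $H/p=c$, then $\dot u=2(c-A^2\sin u)^2/A$. The zeros of the right-hand side are unbounded in both directions, so $u$ and $p$ stay bounded. Thus (H3) holds and Theorem \ref{T1} applies.

However, $H_u$ is unbounded above and below. Condition (H4) fails because $pH_p-H=A/2$ at $p=1$. Condition (L4) fails because the reciprocal of $\max_{v=\pm1}L=(1+A^2|\sin u|)^2/(2A)$ has integral $O(k^{-2})$ over $\{|u-k\pi|\le\pi/2\}$.

\medskip
\noindent\textbf{(b) Condition (H3$'$) is strictly weaker than (H3).}
Let
\[H=\tfrac12p^2+e^{(1+u^2)(p^2-1)}.\]
On every orbit $p$ is bounded, since $|p|\le2|H/p|$ when $p\ne0$. We have $-1\le L\le\frac12v^2$. So a minimizing orbit satisfies
\[-(t-s)\le U(t)-U(s)\le\frac{1}{8(t-s)}\qquad(s<t),\]
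and (H3$'$) holds. On the orbit through $u=0$, $p=2$ we have $H/p>3/2$, whereas $H/p=3/2$ on $\{p=1\}$. Hence $p>1$ on this orbit, so $\dot u\ge1+2u^2$, and the orbit blows up.

\medskip
\noindent\textbf{(c) Forward completeness does not imply (VP).}
Let $H=\frac12p^2+u^3$, which satisfies (H4) and (L4). Since $\dot p=-3u^2p$ and $\dot u=\frac12p^2-u^3$, all orbits are bounded in forward time. Consider the orbit with $u(0)=0$ and $p(0)=p_0>0$. Along it $p$ decreases and $u^3=\frac12p(p_0-p)$. The distance $\ell$ that it travels in time $t$ satisfies $\ell\le p_0t$ and
\[\ell=\int_0^tp\,d\tau\le\int_0^{p_0}\frac{dp}{3\big(\frac12p(p_0-p)\big)^{2/3}}=Cp_0^{-1/3}.\]
Hence $\ell^4\le C^3t$, whatever $p_0$ is. The case $p_0<0$ is symmetric, and $\ell=0$ if $p_0=0$. For small $t$, no orbit at all leads from $(x_0,0,0)$ to an event over $(x_0+\frac12,t)$.

\medskip
\noindent\textbf{(d) One time direction, and the class of curves.}
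Let $H=\frac12\theta'(u)p^2$ with $\theta'>0$. Paths are characterized by $\frac{d}{d\tau}\theta(u)\ge\frac12\dot\gm^2$. Orbits are the paths with $\dot\gm$ constant for which equality holds. If $\theta$ is unbounded above, it follows that
\[\theta(h_a(x,t))=\theta(u_0)+\frac{d(x_0,x)^2}{2(t-t_0)},\]
and (VP) holds by Lemma \ref{equiv}. For $\theta(u)=e^u$, the orbit with $X=\tau$ and $U=\log\tau$ is minimizing on $(0,\frac12)$ and does not extend to $\tau=0$. So (VP) for $H$ alone does not imply (H3$'$).

For $\theta(u)=\sinh u$ the flow is complete. Take $a=(0,0,0)$ and $0<x<\frac12$, and consider the absolutely continuous curves
\[\gm_\ep(\tau)=\frac{x}{1+\ep\log(t/\tau)},\qquad \gm_\ep(0)=0.\]
Since $\cosh h_a(\gm_\ep,\tau)\ge\gm_\ep^2/(2\tau)$, we have
\[\int_0^tL(\gm_\ep,h_a(\gm_\ep,\tau),\dot\gm_\ep)d\tau\le\int_0^t\tau\,\frac{\dot\gm_\ep^2}{\gm_\ep^2}\,d\tau=\ep,\]
while $h_a(x,t)>0$. So $h_a$ does not satisfy (\ref{imp}) if all absolutely continuous curves are admitted. The restriction on the curves, discussed as a technical matter in \cite[Remark 4.10]{WY}, therefore cannot be dropped from the implicit equation in this generality. By Theorem \ref{T2}(ii), it can be dropped from the Herglotz problem.

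\medskip
\noindent\textbf{(e) Noncompact manifolds.}
For $H=\frac12(p^2+x^2)$ on $M=\R$, the flow is complete but $h_a=-\infty$ for $t-t_0>\pi$. For $H=\frac12p^2$ on $M=(0,1)$, (VP) holds in both directions but (H3$'$) fails. Thus (\ref{B}) is needed in Theorem \ref{T4}, and compactness is needed for both implications of Theorem \ref{T3}.

\end{document}
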